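\documentclass[12pt]{article}
\usepackage{latexsym, amssymb, amsmath, amsfonts}

\newtheorem{thm}{Theorem}[section]
\newtheorem{defi}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{core}[thm]{Corollary}
\newtheorem{pro}[thm]{Proposition}
\numberwithin{equation}{section}

\def\pf{\noindent{\it Proof.} }
\def\qed{\nopagebreak\hfill{\rule{4pt}{7pt}}\medbreak}
\newcommand{\FF}{\mathbb{F}_\ell}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\tM}{\widetilde{M}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\spt}{\operatorname{spt}}

\title{Ramanujan congruences for rank moments\\ and $k$-marked Durfee symbols}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent {\bf Abstract.} Ramanujan's congruences for $p(n)$, and
Andrews' congruences for $k$-marked Durfee symbols and for $\spt(n)$,
are linear congruences modulo a prime $\ell\leq 13$ between the
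numbers of partitions of $\ell n+\beta$ with given rank modulo $\ell$.
We study all linear congruences of this kind. We prove that for
$\ell\geq 17$ none is confined to a special progression: if one
exists, then every progression with $24\beta\not\equiv 1\pmod\ell$
carries one. We give an exact criterion for this to happen, and it
does happen for $\ell=227$. It follows that no even rank moment, of
any order, has a Ramanujan congruence modulo a prime $\ell\geq 17$,
and that for these primes any three rank classes are linearly
independent modulo $\ell$ on every progression $\ell n+\beta$. It also
follows that for each $k$ the $k$-marked Durfee symbols have only
finitely many Ramanujan congruences, all contained in an explicit
list.

\section{Introduction}

Let $p(n)$ be the number of partitions of $n$. Dyson \cite{Dyson}
defined the {\it rank} of a partition by subtracting the number of its
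parts from its largest part. We write $N(m;n)$ for the number of
partitions of $n$ of rank $m$, the empty partition having rank $0$,
and $N(r,\ell;n)$ for the number whose rank is congruent to $r$ modulo
$\ell$. Conjugation gives $N(-m;n)=N(m;n)$.

A sequence $a(n)$ has a {\it Ramanujan congruence} modulo a prime
$\ell$ if, for some $0\leq\beta<\ell$, we have
$a(\ell n+\beta)\equiv0\pmod\ell$ for all $n\geq0$. Ramanujan found
three for $p(n)$, with $(\ell,\beta)=(5,4),(7,5),(11,6)$. The first two
are explained by the following result, which was conjectured in
\cite{Dyson} and proved in \cite{ASD}.

\begin{thm}[Atkin and Swinnerton-Dyer]\label{asd}
Neither $N(r,5;5n+4)$ nor $N(r,7;7n+5)$ depends on $r$.
\end{thm}

Atkin and Garvan \cite{AG} studied the rank moments
$N_{2k}(n)=\sum_m m^{2k}N(m;n)$. Andrews \cite{Andrews-07} found
objects counted by a symmetrized form of these moments.

\begin{defi}
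A $k$-marked Durfee symbol of $n$ consists of an integer $D$ and two
rows of integers from $[1,D]$ with total sum $n-D^2$, each entry
carrying a mark from $\{1,\ldots,k\}$. The entries and the marks weakly
decrease along each row, and each mark $i<k$ occurs in the top row. If
$M_i$ is the largest top entry with mark $i<k$, and $M_0=1$, $M_k=D$,
then the bottom entries with mark $i$ lie in $[M_{i-1},M_i]$.
\end{defi}

\begin{thm}[Andrews]\label{andrews}
For $k\geq1$, the number of $(k+1)$-marked Durfee symbols of $n$ is
\[
\cD_{k+1}(n)=\sum_{m}\binom{m+k-1}{2k}N(m;n).
\]
\end{thm}

A combinatorial proof was given by Ji \cite{Ji}. Andrews proved, among
other congruences, that
\begin{equation}\label{D2}
\begin{split}
\cD_2(5n+1)\equiv\cD_2(5n+4)&\equiv0\pmod5,\\
\cD_2(7n+1)\equiv\cD_2(7n+5)&\equiv0\pmod7.
\end{split}
\end{equation}
Bringmann, Garvan and Mahlburg \cite{BGM} obtained infinitely many
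congruences for $\cD_k(n)$ on sparser progressions, and they record
that $\cD_3(11n)\equiv0\pmod{11}$. Andrews \cite{Andrews-08} also
showed that the smallest parts function $\spt(n)=np(n)-\cD_2(n)$ has
Ramanujan congruences modulo $5$, $7$ and $13$.

It is much harder to show that such a list stops. For $p(n)$ this was
done by Ahlgren and Boylan \cite{AB}, building on work of Kiming and
Olsson \cite{KO}. For $\spt(n)$ it was done recently by Rolen
\cite{Rolen-1,Rolen-2}, after a partial result of Ahlgren and Kim
\cite{AK}. Finiteness results for other modular and mock modular forms
of weights $1/2$ and $3/2$ appear in \cite{Simple}. The higher rank
moments mix mock modular and quasimodular forms of arbitrarily large
weight, and we know of no earlier result of this kind for them. We
shall treat them all at once.

\begin{defi}
For a polynomial $g$, put $N_g(n)=\sum_m g(m)N(m;n)$. Let $\ell$ be an
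odd prime and $0\leq\beta<\ell$. A rank congruence on $\ell n+\beta$
is a nonzero even polynomial $g\in\FF[m]$ of degree at most $\ell-1$
such that $N_g(\ell n+\beta)=0$ in $\FF$ for all $n\geq0$.
\end{defi}

Every function on $\FF$ is a polynomial. Hence rank congruences are
the same as nontrivial congruences
\[
\sum_{r=0}^{(\ell-1)/2}a_rN(r,\ell;\ell n+\beta)\equiv0\pmod\ell
\qquad(n\geq0).
\]
All the Ramanujan congruences above are examples. So are the
identities of Theorem \ref{asd}, read modulo $\ell$, and the linear
congruences modulo $11$ and $13$ that come from the work of Atkin and
Hussain \cite{AH} and O'Brien \cite{OBrien}.

Put $\delta_n=1-24n$ and $(a)_j=a(a+1)\cdots(a+j-1)$. Let $B_j(x)$ be
the Bernoulli polynomials. We define the {\it Bernoulli moments}
$b_j(n)$ by
\[
\sB_j(m)=\frac{B_{2j}(m+\frac12)}{(2j)!},\qquad
b_j(n)=\sum_m\sB_j(m)N(m;n),
\]
and we set
\begin{equation}\label{xi-def}
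\xi_d(n)=\sum_{j=0}^d\mu_{d,j}\,\delta_n^{\,d-j}\,b_j(n),\qquad
\mu_{d,j}=16^j(-d)_j\left(d-\tfrac32\right)_j.
\end{equation}
These rational numbers are $\ell$-integral for primes $\ell\geq2d+3$.
Let $\kappa_d=\xi_d(0)$. Then $\kappa_0=1$ and
\begin{equation}\label{kappa}
\kappa_1=\frac23,\quad\kappa_2=\frac{2^5}{15},\quad
\kappa_3=\frac{2^6}{3},\quad\kappa_4=\frac{2^9\cdot13}{15},\quad
\kappa_5=\frac{2^{10}\cdot227}{15}.
\end{equation}
For $d\geq2$ both $\mu_{d,j}$ and $\sB_j(0)$ have sign $(-1)^j$, so
every $\kappa_d$ is positive. Finally, for an even polynomial $g$ we
define $g^*$ by
\[
g^*(4s^2)=\int_{s-1/2}^{s+1/2}g(m)\,dm.
\]
This makes sense over $\FF$ when $\deg g\leq\ell-3$. Our main result
is the following.

\begin{thm}\label{main}
Let $\ell\geq17$ be prime, and let $g$ be a rank congruence of degree
$2d$ on $\ell n+\beta$. Then
\begin{itemize}
\item[{\rm(1)}] $10\leq2d\leq\ell-7${\rm;}
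\item[{\rm(2)}] $1-24\beta$ is a multiple root of $g^*$ in $\FF${\rm;}
\item[{\rm(3)}] $\xi_d(n)\equiv0\pmod\ell$ for every $n\geq0$ with
$24n\not\equiv1\pmod\ell$. In particular, $\ell$ divides the numerator
of $\kappa_d$.
\end{itemize}
\end{thm}

The theorem fails for each of $\ell=5,7,11,13$. Note that condition
(3) does not involve $\beta$. It is itself a rank congruence on every
progression with $24\beta\not\equiv1\pmod\ell$, so it gives an exact
criterion for the existence of rank congruences (Corollary
\ref{criterion}). The bound $10$ in (1) is attained: we shall see that
\begin{equation}\label{227}
\sum_mB_{10}\left(m+\tfrac12\right)N(m;227n+123)\equiv0\pmod{227}.
\end{equation}
Theorem \ref{main} has the following consequences.

\begin{thm}\label{moments}
Let $\ell\geq17$ be prime.
\begin{itemize}
\item[{\rm(1)}] For no $k\geq1$ does $N_{2k}(n)$ have a Ramanujan
congruence modulo $\ell$.
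\item[{\rm(2)}] For each $\beta$, any three of the sequences
$N(r,\ell;\ell n+\beta)$, $0\leq r\leq(\ell-1)/2$, are linearly
independent modulo $\ell$.
\end{itemize}
\end{thm}

Thus, for $\ell\geq 17$, no equality of Dyson's type between two rank
classes holds even as a congruence modulo $\ell$. For the next theorem,
let $\nu\geq3$ be odd and define positive rational numbers
$v_{k,\nu}$ by
\[
\sum_{k\geq0}v_{k,\nu}\,y^k=\prod_{i=1}^{(\nu-1)/2}
\left(1-\frac{y}{4\sin^2(\pi i/\nu)}\right)^{-1}.
\]

\begin{thm}\label{durfee}
Let $k\geq1$, and let $\ell\geq17$ be a prime with $\ell>2k$. Suppose
that $\cD_{k+1}(\ell n+\beta)\equiv0\pmod\ell$ for all $n\geq0$. Then
$1-24\beta\equiv\nu^2\pmod\ell$ for some odd $\nu$ with
$5\leq\nu\leq2k-3$, and $\ell$ divides the numerators of both
$\kappa_k$ and $v_{k,\nu}$.

In particular, each $\cD_{k+1}(n)$ has only finitely many Ramanujan
congruences, and $\cD_2(n),\ldots,\cD_6(n)$ have none modulo a prime
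$\ell\geq17$. The only Ramanujan congruences of $\cD_2(n)$ are those
in \eqref{D2}.
\end{thm}

We expect that none of the finitely many candidates left by Theorem
\ref{durfee} is a true congruence, but we have not proved this for
general $k$.

In Section 2 we determine the structure of the Bernoulli moments from
the rank-crank PDE of Atkin and Garvan. In Section 3 we study their
modular and mock modular parts modulo $\ell$. Theorem \ref{main} is
proved in Section 4. Section 5 contains the proofs of Theorems
\ref{moments} and \ref{durfee}.

\section{The Bernoulli moments of ranks}

In this section we show that the generating function of $b_j(n)$ has a
single weight, and that the generating function of $\xi_d(n)$ is
modular for $d\geq2$. The relation between rank moments and
quasimodular forms goes back to \cite{AG,BGM}. The combination
\eqref{xi-def} follows the construction of Eichler and Zagier
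\cite[\S3]{EZ} for the Taylor coefficients of a Jacobi form.

Let $\eta=q^{1/24}\prod_{n\geq1}(1-q^n)$ and $P=\eta^{-1}$. For even
$k\geq2$, let $G_k=-B_k/(2k)+\sum_{n\geq1}\sigma_{k-1}(n)q^n$, and let
$E_k$ be the multiple of $G_k$ with constant term $1$. Put
\[
\Theta=q\frac{d}{dq},\qquad\theta=-24\Theta.
\]
The operator $\theta$ multiplies the coefficient of $q^{n-1/24}$ by
$\delta_n$. In particular, it preserves the coefficient of
$q^{-1/24}$, which we call the {\it initial coefficient}. We write
$b_j=\sum_nb_j(n)q^{n-1/24}$ and
\[
F=\sum_{n\geq0}\bigl(\delta_np(n)-12\spt(n)\bigr)q^{n-1/24}
=q^{-1/24}(1-35q-130q^2-\cdots).
\]
Since $\sB_1(m)=m^2/2-1/24$ and $\spt(n)=np(n)-N_2(n)/2$, we have
\begin{equation}\label{b01}
b_0=P,\qquad b_1=\tfrac1{12}F-\tfrac18\theta P.
\end{equation}

Let $x=2\sinh(u/2)$. The generating function of the Bernoulli
polynomials gives
\begin{equation}\label{bern}
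\frac{\cosh mu}{x}=\sum_{j\geq0}\sB_j(m)u^{2j-1}.
\end{equation}
Hence
$\mathcal R=x^{-1}\sum_{m,n}N(m;n)e^{mu}q^{n-1/24}$ equals
$\sum_jb_ju^{2j-1}$.

\begin{thm}[The rank-crank PDE, Atkin and Garvan \cite{AG}]
\[
\left(\frac{\partial^2}{\partial u^2}-\frac\theta4\right)\mathcal R
=\frac{2P}{x^3}\prod_{n\geq1}
\frac{(1-q^n)^6}{(1-e^uq^n)^3(1-e^{-u}q^n)^3}.
\]
\end{thm}

Taking logarithms shows that the right side is $\sum_je_ju^{2j-3}$,
where
\begin{equation}\label{e-def}
\sum_{j\geq0}e_ju^{2j}=2P\exp\Bigl(6\sum_{k\geq1}G_{2k}
\frac{u^{2k}}{(2k)!}\Bigr).
\end{equation}
So, with $b_{-1}=0$ and $\lambda_j=(2j-1)(2j-2)$, we obtain
\begin{equation}\label{rec}
\lambda_jb_j=\tfrac14\theta b_{j-1}+e_j\qquad(j\geq0).
\end{equation}

It is convenient to treat these series formally. Let $V_j$ be the
direct sum of two spaces. The first consists of $P$ times the
polynomials of weight $2j$ in $\mathbb Q[E_2,E_4,E_6]$. The second is
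present for $j\geq1$ and is spanned by the symbol $\theta^{j-1}F$.
Every element of $V=\bigoplus_jV_j$ has a $q$-expansion. Ramanujan's
formulas
\[
\theta E_2=2(E_4-E_2^2),\quad\theta E_4=8(E_6-E_2E_4),\quad
\theta E_6=12(E_4^2-E_2E_6)
\]
and $\theta P=E_2P$ define a map $\theta\colon V_j\to V_{j+1}$. If $G$
is a polynomial in $E_4,E_6$ of weight $2j-2e$, where $e\geq1$, then
\begin{equation}\label{top}
\theta(PGE_2^{e-1})=(3-4j+2e)PGE_2^e+
\text{terms of lower degree in }E_2.
\end{equation}
Let $I$ be $P$ times the ideal generated by $E_4$ and $E_6$. It is
stable under $\theta$.

Define $\partial\colon V_j\to V_{j-1}$ as $\partial/\partial E_2$ on
the first summand, and put
$\partial\theta^iF=-i(2i+1)\theta^{i-1}F$. The formulas above give
$\partial\theta-\theta\partial=1-4j$ on $V_j$. By induction,
\begin{equation}\label{comm}
\partial\theta^rf=\theta^r\partial f+r(3-4j-2r)\theta^{r-1}f
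\qquad(f\in V_j).
\end{equation}
Let $\Omega$ act on $V_j$ as $\lambda_j+2\theta\partial$. It commutes
with $\theta$, because $\lambda_{j+1}-\lambda_j=8j-2$.

From now on, $b_j$ is the element of $V_j$ given by \eqref{b01} for
$j\leq1$ and by \eqref{rec} for $j\geq2$. Then \eqref{rec} holds in
$V$ for all $j$, since $e_0=2P$ and $e_1=-E_2P/4$. We put
$\xi_d=\sum_j\mu_{d,j}\theta^{d-j}b_j$.

Fix a prime $\ell\geq17$, and put $h=(\ell-1)/2$. We call an element of
$V$ {\it integral} if its coordinates with respect to the elements
$PE_2^aE_4^bE_6^c$ and $\theta^iF$ are $\ell$-integral. The reductions
of these elements modulo $\ell$ form a space $\overline V$, on which
$\theta$, $\partial$ and $\Omega$ act.

\begin{lem}\label{structure}
For $j\geq0$ we have
\begin{equation}\label{bj}
b_j=\frac{(1-2j)\theta^jP+\frac23j\,\theta^{j-1}F}{4^j(2j)!}+Q_j,
\qquad Q_j\in I\cap V_j.
\end{equation}
If $j<h$, then $b_j$ and $Q_j$ are integral. Moreover,
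$b_h-\mu G_{\ell-1}P$ is integral for some $\ell$-adic unit $\mu$.
\end{lem}

\pf For $j\leq1$, formula \eqref{bj} is \eqref{b01}. Put
$\alpha_j=(1-2j)/(4^j(2j)!)$ and $\alpha_j'=2j/(3\cdot4^j(2j)!)$.
Modulo $I$ we have
\[
\theta^jP\equiv PE_2^j\prod_{i=0}^{j-1}(1-2i),\qquad
e_j\equiv\frac{2P(-E_2/8)^j}{j!}\equiv2\alpha_j\theta^jP.
\]
For $j\geq2$ we have $(\lambda_j-2)\alpha_j=\alpha_{j-1}/4$ and
$\lambda_j\alpha_j'=\alpha_{j-1}'/4$. So \eqref{bj} follows from
\eqref{rec} by induction.

By the von Staudt--Clausen theorem, $G_{2k}$ is an $\ell$-integral
polynomial in $E_2,E_4,E_6$ for $k<h$. Hence $e_j$ is integral for
$j<h$, and so is $e_h-12G_{\ell-1}P/(\ell-1)!$. Since $\lambda_j$ is a
unit for $2\leq j\leq h$, the other assertions follow from
\eqref{rec}. \qed

\begin{lem}\label{projector}
We have $\Omega b_j=e_j$ and $\partial\xi_d=0$. The operator
\[
\pi_d=\prod_{i=0}^{d-1}4(\lambda_i-\Omega)
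\]
annihilates $\theta V_{d-1}$, acts on $V_d\cap\ker\partial$ as
multiplication by $\mu_{d,d}$, and sends $b_d$ to $\xi_d$.
\end{lem}

\pf We claim that $\partial b_j=-b_{j-1}/8$. This is clear for
$j\leq1$. By \eqref{e-def} we have $\partial e_j=-e_{j-1}/8$. So for
$j\geq2$, induction and \eqref{rec} give
\[
\lambda_j\partial b_j=\frac{5-4j}4\,b_{j-1}
-\frac18\Bigl(\frac14\theta b_{j-2}+e_{j-1}\Bigr)
=-\frac{8j-10+\lambda_{j-1}}8\,b_{j-1}=-\frac{\lambda_j}8\,b_{j-1}.
\]
This proves the claim, and $\Omega b_j=e_j$ follows from \eqref{rec}.
By \eqref{comm},
\[
\partial\xi_d=\sum_{j=0}^{d-1}\Bigl((d-j)(3-2d-2j)\mu_{d,j}
-\tfrac18\mu_{d,j+1}\Bigr)\theta^{d-j-1}b_j=0.
\]

The number $3-4j+2e$ in \eqref{top} is odd. Hence
$V_j=(V_j\cap\ker\partial)+\theta V_{j-1}$. By induction, $V_{d-1}$ is
spanned by eigenvectors of $\Omega$ with eigenvalues among
$\lambda_0,\ldots,\lambda_{d-1}$. So $\pi_d$ annihilates $V_{d-1}$ and
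$\theta V_{d-1}$. On $V_d\cap\ker\partial$ it acts by
\[
\prod_{i<d}4(\lambda_i-\lambda_d)
=\prod_{i<d}16(i-d)\left(i+d-\tfrac32\right)=\mu_{d,d}\neq0.
\]
Finally, $\xi_d-\mu_{d,d}b_d$ lies in $\theta V_{d-1}$. Applying
$\pi_d$ gives $\xi_d=\pi_db_d$. \qed

For $d\geq2$, the equation $\partial\xi_d=0$ says that $\eta\xi_d$ is a
modular form of weight $2d$. For example,
\[
\xi_2=\frac{2^5}{15}\,E_4P,\qquad
\xi_5=\frac{2^{10}\cdot227}{15}\,E_4E_6P.
\]
Thus $\xi_5(n)\equiv0\pmod{227}$ for every $n$. Taking
$n\equiv123\pmod{227}$, so that $\delta_n\equiv0$, we obtain
\eqref{227}.

\section{Modular and mock modular parts modulo $\ell$}

This section provides the facts modulo $\ell$ that we need about the
terms of \eqref{bj}. We begin with the theory of Serre and
Swinnerton-Dyer \cite{Serre-72,SD}.

Let $\tM_w\subset\FF[[q]]$ be the reduction of the space of
$\ell$-integral modular forms of level one and weight $w$. It is
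isomorphic to the space of polynomials of weight $w$ in $E_4,E_6$ over
$\FF$. Let $A$ and $B$ be the polynomials that represent $E_{\ell-1}$
and $E_{\ell+1}$. They are coprime, $A$ is squarefree, and their
$q$-expansions are $1$ and $E_2$. The ring $\tM=\sum_w\tM_w$ is
isomorphic to $\FF[E_4,E_6]/(A-1)$, and it is graded by the {\it
class} of the weight modulo $\ell-1$. The {\it filtration} $w(G)$ of a
nonzero homogeneous element $G$ is the least $w$ with $G\in\tM_w$. A
polynomial of weight $w$ has filtration less than $w$ exactly when it
is divisible by $A$. We have $w(G^\ell)=\ell w(G)$, and
$w(\Theta G)=w(G)+\ell+1$ if $\ell\nmid w(G)$.

Put $\cM_w=P\tM_w$ and $\cM=P\tM$, and give $PG$ the class and the
filtration of $G$. We shall use three facts.
\begin{itemize}
\item[(F1)] We have $\cM_w\subset\cM_{w+\ell-1}$. Also
$\cM_0=\FF P$, $\cM_2=0$, $\cM_4=\FF E_4P$, and $\cM_w=0$ for $w<0$.
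\item[(F2)] We have $\theta\cM_w\subset\cM_{w+\ell+1}$. For a nonzero
homogeneous $f$, the equality $w(\theta f)=w(f)+\ell+1$ holds if and
only if $2w(f)\not\equiv1\pmod\ell$.
\item[(F3)] Let $f$ be $P$ times a nonzero polynomial over $\FF$ in
$E_2,E_4,E_6$, of weight $w$ and of degree $e$ in $E_2$. Its
$q$-expansion lies in $\cM_{w+e(\ell-1)}$. The expansion is nonzero if
$w\leq\ell-1$, and it has filtration $w+e(\ell-1)$ if $w<\ell-1$.
\end{itemize}
For (F2), note that if $G\in\tM_w$, then
$\theta(PG)=P((1-2w)BG+AG')$ with $G'\in\tM_{w+2}$. For (F3), replace
$\sum_if_iE_2^i$ by $\sum_if_iB^iA^{e-i}$, and note that $A$ cannot
divide $f_e$ when $f_e$ has weight less than $\ell-1$.

For $\delta\in\FF$, let $\Pi_\delta$ be the operator that keeps only
the terms $q^{n-1/24}$ with $\delta_n\equiv\delta$. On series over
$\FF$ we have
\begin{equation}\label{Pi}
\Pi_0=1-\theta^{\ell-1},\qquad
\Pi_\delta=-\sum_{i=1}^{\ell-1}\delta^{-i}\theta^i\quad(\delta\neq0).
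\end{equation}
The next lemma is the theory of Tate's theta cycles \cite{Jochnowitz},
in the form in which it is used in \cite{KO,AB}.

\begin{lem}\label{cycle}
Let $f\in\cM$ be nonzero and homogeneous.
\begin{itemize}
\item[{\rm(1)}] If $\Pi_0f=0$, then $2w(f)\not\equiv3\pmod\ell$ and
$2w(f)>\ell+3$.
\item[{\rm(2)}] If $\theta^hf=\epsilon f$ with $\epsilon=\pm1$, then
there are a homogeneous $f_0\in\cM$ and integers $0\leq i<h$ and
$t\geq1$ such that $f=\theta^if_0$, $\theta^hf_0=\epsilon f_0$, and
\[
w(f_0)=2+2\ell t,\qquad w(f)=w(f_0)+i(\ell+1).
\]
\end{itemize}
\end{lem}

\pf The sequence $w_i=w(\theta^if)$ has period $L$, where $L=2h$ in
case (1) and $L=h$ in case (2). Extend it periodically to all
$i\in\mathbb Z$. Call $i$ {\it low} if $2w_{i-1}\equiv1\pmod\ell$. By
(F2) we have $w_i=w_{i-1}+\ell+1-s(\ell-1)$, where $s\geq1$ if $i$ is
low and $s=0$ otherwise. Low indices exist by periodicity.

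Let $i$ be low, and let $i+r$ be the next low index. Then
$w_{i+r-1}\equiv w_{i-1}+r+s\pmod\ell$, so $\ell$ divides $r+s$.
Summing over the low indices in one period gives $\sum r=L$ and
$(\ell-1)\sum s=L(\ell+1)$. Therefore
\begin{equation}\label{sum}
\sum(r+s)=\ell L/h.
\end{equation}

In case (2), there is just one low index in a period, and it has
$r=h$. The filtration at this index is congruent to
$\frac12-(h-1)\equiv2$ modulo $\ell$. It is even and nonnegative, and
it is not $2$ by (F1). We take for $f_0$ the corresponding member of
the cycle, with the appropriate sign.

Now consider case (1). The least positive low index $r$ satisfies
$r\leq\ell-1$ and $2w_0\equiv3-2r\pmod\ell$. Hence
$2w_0\not\equiv3\pmod\ell$. It remains to exclude $2w_0\leq\ell+1$. In
that case $0$ is low, because $w_0<\ell+1$, and
$r=h+2-w_0<\ell-1$. By \eqref{sum} there are exactly two low indices
in a period. The distance from $r$ to the next one is $\ell-1-r$, so
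the index $r$ has $s=r+1$. Thus
\[
w_r=w_0+r(\ell+1)-(r+1)(\ell-1)=4-w_0.
\]
By (F1), $w_0$ is $0$ or $4$. Comparing initial coefficients, we get
$\theta^{h+2}P=E_4P$ or $\theta^{h-2}(E_4P)=P$. The coefficient of
$q^{23/24}$ now gives $(-23)^{h+2}\equiv241$ or
$241(-23)^{h-2}\equiv1$. Both are false for $\ell=23$. For other
$\ell$ they imply $241\equiv\pm529$, so that $\ell$ divides $288$ or
$770$. This is impossible. \qed

We turn to $F$, which is a mock modular form of weight $3/2$. Write
$F=\sum_\delta t(\delta)q^{-\delta/24}$. Let
$\chi=\left(\frac{12}{\cdot}\right)$, so that
$\eta=\sum_{r\geq1}\chi(r)q^{r^2/24}$. For even $k\geq2$, put
\[
U_k(r,y)=\frac{\rho^{k-1}-\rho'^{\,k-1}}{\rho-\rho'},\qquad
\text{where }\rho+\rho'=r,\quad\rho\rho'=y.
\]
This polynomial lies in $\mathbb Z[r^2,y]$ and is monic of degree
$k-2$ in $r$. For a series $f=\sum_\delta c(\delta)q^{-\delta/24}$
supported on $\delta\equiv1\pmod{24}$, put
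\[
\langle f\rangle_k=\sum_{n\in\mathbb Z}q^n\sum_{r\geq1}
\chi(r)U_k(r,6n)\,c(r^2-24n).
\]
If $k=2i+2$, this is $24^i\binom{2i}{i}^{-1}$ times the Rankin--Cohen
bracket $[f,\eta]_i$ for the weights $3/2$ and $1/2$. Also put
\[
S_k=\sum_{0<a<b}\chi(b^2-a^2)a^{k-1}q^{ab/6}.
\]
We quote the next theorem from \cite[Proposition 4]{AK}. It is
obtained by holomorphic projection; see also \cite{Mertens}.

\begin{thm}[Zagier \cite{Zagier}]\label{zagier}
Let $Z_k=\langle F\rangle_k-12S_k=1+O(q)$. Then $Z_2=E_2$, and for
even $k\geq4$ the series $Z_k$ is a modular form of level one and
weight $k$.
\end{thm}

The number $\chi(b^2-a^2)$ is zero unless exactly one of $a,b$ is even
and exactly one is divisible by $3$. It is then $1$ if $6$ divides $a$
or $b$, and $-1$ otherwise. It follows that
\begin{equation}\label{divsum}
\sum_{ab=6n}\chi(b^2-a^2)a^{k-1}
=(2^{k-1}-1)(3^{k-1}-1)\sigma_{k-1}(n).
\end{equation}

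Let $H$ be the reduction of $F-\theta^hF$ modulo $\ell$. Its initial
coefficient is zero. Since $U_{\ell+1}(r,y)\equiv(r^2-4y)^h$, we have
$\eta H=E_2-Z_{\ell+1}$ over $\FF$. Hence $H\in\cM_{\ell+1}$, as was
shown by Ahlgren and Kim \cite[Theorem 2]{AK}. The definition gives
\begin{equation}\label{H}
\theta^{h+1}H=-\theta H,\qquad\Pi_0F=\Pi_0H,\qquad
\Pi_\delta F=\tfrac12\Pi_\delta H\ \text{ for nonsquare }\delta.
\end{equation}
By \cite[Proposition 6]{AK}, the following statement is equivalent,
for $\ell\geq 17$, to the main theorem of \cite{Rolen-1}. We include a
short proof so that our argument does not depend on that preprint.

\begin{pro}[Rolen]\label{H-nonzero}
We have $H\neq0$.
\end{pro}

\pf Suppose that $H=0$. Then $t(\delta)\equiv0\pmod\ell$ unless
$\delta$ is a nonzero square modulo $\ell$. The Hecke operator $T(25)$
replaces $t(\delta)$ by
$t(25\delta)-\left(\frac\delta5\right)t(\delta)+5t(\delta/25)$, so it
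preserves this property. By a theorem of Ono \cite{Ono} (see also
\cite[\S3]{ABL}), $\eta^{25}(F|T(25)+6F)$ is a modular form of level
one and weight $14$. Its constant term is $5$, so it is $5E_4^2E_6$.
Thus
\[
W=E_4^2E_6/\eta^{25}=q^{-25/24}(1+q+\cdots)
\]
has the same property as $F$.

If $\ell\nmid y$ and $r^2-4y$ is a nonzero square modulo $\ell$, then
$\rho$ and $\rho'$ are distinct elements of $\FF^\times$. So
$y^3U_{\ell-3}(r,y)\equiv-U_4(r,y)$. Therefore
\begin{equation}\label{companion}
216\,\Theta^4\langle f\rangle_{\ell-3}\equiv-\Theta\langle f\rangle_4
\pmod\ell\qquad\text{for }f=F\text{ and }f=W.
\end{equation}
We shall use that $\Theta G_4\equiv\Theta^4G_{\ell-3}$. We shall also
use that $\Theta$, and hence $\Theta^4$, is injective on
$\tM_{\ell-3}$. Let $\gamma$ be the constant term of $G_{\ell-3}$.

By \eqref{divsum},
$216\,\Theta^4S_{\ell-3}+\Theta S_4\equiv182\,\Theta G_4$. Since
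$Z_4=240G_4$, the case $f=F$ of \eqref{companion} gives
$\Theta^4(216Z_{\ell-3}+2424G_{\ell-3})\equiv0$. The form in
parentheses must then vanish modulo $\ell$, and its constant term
gives
\begin{equation}\label{gamma1}
9+101\gamma\equiv0\pmod\ell.
\end{equation}

Next, $\langle W\rangle_k=U_k(1,-6)q^{-1}+1-5^{k-2}+O(q)$ is a weakly
holomorphic modular form of weight $k$. The form
$Y=E_4E_6/\eta^{24}=q^{-1}-240+O(q)$ has weight $-2$, so $\Theta^3Y$
has weight $4$ by Bol's identity. Comparing polar and constant terms,
we find that $\langle W\rangle_4=-7\Theta^3Y-24E_4$. By
\eqref{companion}, the form
\[
216\langle W\rangle_{\ell-3}-7E_{\ell-1}Y-5760G_{\ell-3}
\]
is annihilated by $\Theta^4$ modulo $\ell$. Its pole therefore
disappears modulo $\ell$. So its reduction lies in $\tM_{\ell-3}$, and
hence is zero. The constant term gives
\begin{equation}\label{gamma2}
9(1-5^{-4})+70-240\gamma\equiv0\pmod\ell.
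\end{equation}
Eliminating $\gamma$ from \eqref{gamma1} and \eqref{gamma2}, we see
that $\ell$ divides
\[
101(9\cdot624+70\cdot625)+2160\cdot625=6335966
=2\cdot7\cdot13\cdot31\cdot1123.
\]
But $-47$ is a nonsquare modulo $31$ and $t(-47)=-130$, while $-23$ is
a nonsquare modulo $1123$ and $t(-23)=-35$. Both cases contradict
$H=0$. \qed

By \eqref{H}, the series $\Pi_\delta F$ lies in $\cM$ unless $\delta$
is a nonzero square. We now show that in the remaining case it does
not; compare Andersen's results for mock theta functions
\cite{Andersen}. In order to handle $b_h$, we also allow the series
\[
X=\sum_{n\geq1}\sigma_{\ell-2}(n)q^n.
\]
Over $\FF$ we have $\Theta X=\Theta^{\ell-1}G_2\in\tM$. Part (1) of
the next lemma is due to Serre \cite{Serre-72}.

\begin{lem}\label{nonmodular}
{\rm(1)} We have $\cM\cap X\cM=0$.

{\rm(2)} If $\delta$ is a nonzero square in $\FF$, then
$\Pi_\delta F\notin\cM+X\cM$.
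\end{lem}

\pf (1) Otherwise $X$ lies in the fraction field of $\tM$. The curve
$A=1$ is smooth by Euler's identity, so $\tM$ is integrally closed.
Since $X-X^\ell=\Theta^{\ell-2}G_2$, we get $X\in\tM$. The component
$X_0$ of $X$ of class zero satisfies the same equation. But
$\Theta^{\ell-2}G_2$ has filtration $\ell^2-1$, whereas $X_0-X_0^\ell$
is zero or has filtration divisible by $\ell$.

(2) The space $\mathcal N=\tM+X\tM$ is stable under $\Theta$. It
contains $\sum_{n\geq1}\sigma_{k-1}(n)q^n$ for every even $k\geq2$.
For $U\in\FF[r^2,y]$, let $L(U)$ be the series whose coefficient of
$q^n$ is
\[
\sum_{r\geq1}\chi(r)U(r,6n)\,t(r^2-24n)
+6\sum_{\substack{ab=6n\\0<a<b}}\chi(b^2-a^2)(b-a)U(a+b,ab).
\]
By Theorem \ref{zagier} and \eqref{divsum},
\[
L(U_k)=Z_k+6(2^{k-1}-1)(3^{k-1}-1)\sum_{n\geq1}\sigma_{k-1}(n)q^n
\in\mathcal N.
\]
Moreover $L(yU)=6\Theta L(U)$, and the $U_k$ form a basis of
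$\FF[r^2,y]$ over $\FF[y]$. Hence $L(U)\in\mathcal N$ for every $U$.

Take $U=1-(r^2-4y-\delta)^{\ell-1}$. For $z\in\FF$, let $\phi(z)=z$ if
$z^2=\delta$, and let $\phi(z)=0$ otherwise. Then
\[
L(U)=\eta\,\Pi_\delta F+6\sum_{n\geq1}C(n)q^n,\qquad
C(n)=\sum_{\substack{ab=6n\\0<a<b}}\chi(b^2-a^2)\phi(b-a).
\]
If (2) were false, we would have $\sum C(n)q^n\in\mathcal N$.

We use another theorem of Serre \cite[\S6.4]{Serre-76}. Given finitely
many $\ell$-integral modular forms of level one, there are infinitely
many primes $p\equiv-1\pmod\ell$ such that their coefficients of
$q^{pm}$ are divisible by $\ell^2$ whenever $p\nmid m$. (One takes the
Frobenius at $p$ close to complex conjugation in the $\ell$-adic
representations of all the eigenforms involved.) For a modular form
$G$, the series $\ell XG$ is a unit multiple of $E_{\ell-1}G-G$. It
follows that there are infinitely many primes $p\equiv-1\pmod\ell$
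such that $C(pm)=0$ whenever $p\nmid m$.

Choose a prime $m\geq5$ in each nonzero residue class modulo $\ell$.
Then choose such a $p$ that exceeds all the numbers $6m$. The
factorizations of $6pm$ with $a<b$ are given by $b=pa'$ and $aa'=6m$.
Since $b-a\equiv-(a+a')\pmod\ell$, we obtain
\[
\phi(6m+1)-\phi(3m+2)-\phi(2m+3)+\phi(m+6)=-\tfrac12C(pm)=0
\]
for every $m\in\FF^\times$. Multiply by $m$ and sum over $m\in\FF$. For
$\alpha\neq0$ we have
$\sum_mm\,\phi(\alpha m+\alpha')=2\delta/\alpha$. So the result is
\[
0=2\delta\left(\tfrac16-\tfrac13-\tfrac12+1\right)=\tfrac23\delta,
\]
a contradiction. \qed

\section{Rank congruences}

We are now ready to prove Theorem \ref{main}. The central step is the
next proposition. It shows that a series of a single weight which
vanishes on one progression with $\delta\neq0$ vanishes on all such
progressions.

\begin{pro}\label{rigid}
Let $2\leq J<h$, and let
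\[
\Phi=c\,\theta^JP+a\,\theta^{J-1}F+Q\in\overline V,
\]
where $a,c\in\FF$ and $Q$ is the reduction of an integral element of
$I\cap V_J$. Suppose that the $q$-expansion of $\Phi$ is annihilated
by $\Pi_\delta$ for some $\delta\neq0$. Then $a=c=0$, and
$\theta\Phi=0$ in $\overline V$.
\end{pro}

\pf We work with $q$-expansions. Put $\epsilon=-\delta^h$. If
$\epsilon=-1$, then $\delta$ is a square and $a\Pi_\delta F\in\cM$, so
$a=0$ by Lemma \ref{nonmodular}. If $\epsilon=1$, then
$\Pi_\delta F=\frac12\Pi_\delta H$. Put
\[
K=c\,\theta P+\tfrac a2H\in\cM_{\ell+1},\qquad\Psi=\theta^{J-1}K+Q.
\]
In both cases $\Psi$ is a homogeneous element of $\cM$ of class $2J$,
and $\Pi_\delta\Psi=0$. In \eqref{Pi}, only the terms $i=1$ and
$i=h+1$ contribute to the component of $\Pi_\delta\Psi$ of class
$2J+2$. Hence $f=\theta\Psi$ satisfies $\theta^hf=\epsilon f$.

Since $\theta Q$ comes from $I\cap V_{J+1}$, its degree in $E_2$ is at
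most $J-1$. By (F2) and (F3),
\begin{equation}\label{bounds}
\theta Q\in\cM_{4+(J-1)(\ell+1)},\qquad f\in\cM_{(J+1)(\ell+1)}.
\end{equation}
We claim that
\begin{equation}\label{f0}
f=\theta^{J-1}f_0\quad\text{for some }f_0\in\cM_{2\ell+2}
\text{ with }\theta^hf_0=\epsilon f_0.
\end{equation}
If $f=0$, take $f_0=0$. Otherwise let $f_0,i,t$ be as in Lemma
\ref{cycle}(2). Then
\[
w(f)=2+2\ell t+i(\ell+1)=(t+i+1)(\ell+1)+(t-1)(\ell-1).
\]
Since $f$ has class $2J+2$, we have $t+i\equiv J\pmod h$. As $t+i>0$
and $J<h$, this gives $t+i\geq J$. Now \eqref{bounds} forces $t=1$ and
$i=J-1$, which proves \eqref{f0}.

Put $f_1=f_0-\theta K$. Then $f_1\in\cM_{2\ell+2}$, $\Pi_0f_1=0$ and
$\theta^{J-1}f_1=\theta Q$. Suppose that $f_1\neq0$. Its filtration is
$4$, $\ell+3$ or $2\ell+2$, and $4$ is excluded by Lemma
\ref{cycle}(1). So for $0\leq i\leq J-2$, the residue of
$w(f_1)+i(\ell+1)$ modulo $\ell$ lies between $2$ and $J+1\leq h$. It
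is never $h+1$, and (F2) gives
\[
w(\theta Q)=w(f_1)+(J-1)(\ell+1).
\]
This contradicts \eqref{bounds}. Hence $f_1=0$. Thus $\theta Q=0$ and
$\theta^{h+1}K=\epsilon\theta K$.

By \eqref{H}, the last equation can be written as
\[
c\,\theta^{h+2}P=\theta K',\qquad
K'=\epsilon c\,\theta P+\tfrac12(1+\epsilon)aH\in\cM_{\ell+1}.
\]
By \eqref{comm}, $\partial\theta^{h+2}P=0$ in $\overline V$. The degree
of $\theta^{h+2}P$ in $E_2$ is less than $\ell$, so its reduction does
not involve $E_2$. Hence $\theta^{h+2}P\in\cM_{\ell+3}$. On the other
hand, if $K'\neq0$, then $w(K')=\ell+1$ by (F1), and
$w(\theta K')=2\ell+2$ by (F2). Therefore $K'=0$.

The initial coefficient of $K'$ gives $c=0$. If $\epsilon=1$, it
follows that $aH=0$, so $a=0$ by Proposition \ref{H-nonzero}. Thus
$\Phi=Q$ in both cases. Finally, $\theta Q$ has weight
$2J+2\leq\ell-1$ and its $q$-expansion is zero. By (F3), it is zero in
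$\overline V$. \qed

The polynomials $\sB_j$ are even, and
$\int_{s-1/2}^{s+1/2}\sB_j(m)\,dm=s^{2j}/(2j)!$. Hence
\begin{equation}\label{gstar}
g=\sum_jc_j\sB_j\quad\Longrightarrow\quad
g^*(z)=\sum_j\frac{c_jz^j}{4^j(2j)!}.
\end{equation}
The $\sB_j$ with $j<h$ reduce to a basis of the even polynomials over
$\FF$ of degree at most $\ell-3$.

\begin{thm}\label{transfer}
Let $g=\sum_{j=0}^dc_j\sB_j$ be a rank congruence on $\ell n+\beta$,
where $c_d\neq0$ and $d<h$. Put $\delta=\delta_\beta\in\FF$. Then
$\delta$ is a multiple root of $g^*$, and the following hold in
$\overline V$.
\begin{itemize}
\item[{\rm(1)}] If $\delta\neq0$, then
$\sum_jc_j\delta^j\theta^{d+1-j}b_j=0$ and $\theta\xi_d=0$.
\item[{\rm(2)}] If $\delta=0$, then $\xi_d=0$.
\end{itemize}
\end{thm}

\pf The hypothesis says that $\sum_jc_j\Pi_\delta b_j=0$.

Suppose that $\delta\neq0$. Let $J=\max(d,2)$ and
$\Phi=\sum_jc_j\delta^j\theta^{J-j}b_j$. Then $\Pi_\delta\Phi=0$. By
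\eqref{bj} and \eqref{gstar}, $\Phi$ has the form required in
Proposition \ref{rigid}, with
\[
c=g^*(\delta)-2\delta\,(g^*)'(\delta),\qquad
a=\tfrac23\delta\,(g^*)'(\delta).
\]
Both numbers vanish, so $\delta$ is a multiple root of $g^*$. In
particular $d\geq2$ and $J=d$. The proposition also gives
$\theta\Phi=0$. Applying $\pi_d$ and using Lemma \ref{projector}, we
get $c_d\delta^d\theta\xi_d=0$.

Now suppose that $\delta=0$. By \eqref{bj} and \eqref{H},
\[
\Pi_0b_0=\Pi_0P,\qquad\Pi_0b_1=\tfrac1{12}\Pi_0H,\qquad
\Pi_0b_j=\Pi_0Q_j\quad(j\geq2).
\]
So $\Pi_0b_j$ is a homogeneous element of $\cM$ of class $2j$. These
classes are distinct for $0\leq j<h$. Hence $c_j\Pi_0b_j=0$ for each
$j$. We have $\Pi_0P\neq0$ by Lemma \ref{cycle}(1). If $\Pi_0H$ were
zero, then $\theta^hH=-H$. Lemma \ref{cycle}(2) would then give
$w(H)\geq2\ell+2$, although $0\neq H\in\cM_{\ell+1}$. Thus
$c_0=c_1=0$, which means that $0$ is a multiple root of $g^*$.

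It follows that $d\geq2$ and $\Pi_0Q_d=0$. Subtract elements of
$\theta\overline V$ from $Q_d$ so as to lower its degree in $E_2$, for
as long as \eqref{top} permits. We arrive at an element $f$ of weight
$2d$ with $b_d-f\in\theta\overline V$ and $\Pi_0f=0$. Either $f$ does
not involve $E_2$, or its degree $e$ in $E_2$ satisfies
$4d-2e\equiv3\pmod\ell$. In the second case (F3) gives
$2w(f)\equiv3\pmod\ell$, contrary to Lemma \ref{cycle}(1). So $f$ does
not involve $E_2$, and Lemma \ref{projector} gives
\[
\xi_d=\pi_db_d=\mu_{d,d}f.
\]
If $4d\leq\ell+3$, then $f=0$ by Lemma \ref{cycle}(1). If
$4d>\ell+3$, then $\ell/2$ is one of the factors of $(d-\frac32)_d$,
so $\mu_{d,d}=0$ in $\FF$. In both cases $\xi_d=0$. \qed

One degree is not covered by Theorem \ref{transfer}.

\begin{lem}\label{topdegree}
There is no rank congruence of degree $\ell-1$.
\end{lem}

\pf Suppose that $g$ is one, on $\ell n+\beta$, and put
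$\delta=\delta_\beta$. Lift $g$ to an even polynomial over $\mathbb Z$
of the same degree, and write $g=\sum_{j=0}^hc_j\sB_j$ over
$\mathbb Q$. Since
\[
g\left(s+\tfrac12\right)-g\left(s-\tfrac12\right)
=\sum_{j=1}^h\frac{c_js^{2j-1}}{(2j-1)!},
\]
the numbers $c_1,\ldots,c_h$ are $\ell$-integral, and $c_h$ is a unit.
By Lemma \ref{structure},
\[
\sum_nN_g(n)q^{n-1/24}=CP+\mu'XP+R(\theta)F+P\,R'(E_2,E_4,E_6).
\]
Here $C\in\mathbb Q$, the number $\mu'$ is a unit, and $R$ and $R'$ are
$\ell$-integral polynomials. The initial coefficient shows that $C$ is
$\ell$-integral too.

Reduce modulo $\ell$ and apply $\Pi_\delta$. Since $\theta X\in\tM$,
the Leibniz rule and \eqref{Pi} give
$\Pi_\delta(XP)-X\Pi_\delta P\in\cM$. Hence
\[
\mu'X\Pi_\delta P+R(\delta)\Pi_\delta F\in\cM.
\]
If $\delta$ is a nonzero square, then $R(\delta)=0$ by Lemma
\ref{nonmodular}(2). Otherwise $\Pi_\delta F\in\cM$. In both cases
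Lemma \ref{nonmodular}(1) gives $\Pi_\delta P=0$. So the constant $1$
is a rank congruence. This contradicts Theorem \ref{transfer}, since
$1^*=1$ has no root. \qed

\noindent{\it Proof of Theorem \ref{main}.} By Lemma \ref{topdegree}
we have $d<h$. So (2) and (3) follow from Theorem \ref{transfer}. By
(3) and \eqref{kappa} we have $d\geq5$.

Let $d'=h+2-d$. Then $d+d'\equiv\frac32\pmod\ell$, so
$\mu_{d,j}\equiv\mu_{d',j}$ for all $j$. Also $\mu_{d',j}=0$ for
$j>d'$. It follows that
\begin{equation}\label{reflect}
\xi_d(n)\equiv\delta_n^{\,d-d'}\xi_{d'}(n)\pmod\ell
\qquad\text{if }d'\leq d<h.
\end{equation}
In particular $\kappa_{h-1}\equiv\kappa_3\not\equiv0$ and
$\kappa_{h-2}\equiv\kappa_4\not\equiv0$. Hence $d\leq h-3$, and (1) is
proved. \qed

For $d<h$, let
$g_{d,\beta}=\sum_j\mu_{d,j}\delta_\beta^{\,d-j}\sB_j\in\FF[m]$.

\begin{core}\label{criterion}
For a prime $\ell\geq17$, the following are equivalent.
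\begin{itemize}
\item[{\rm(1)}] Some progression $\ell n+\beta$ carries a rank
congruence.
\item[{\rm(2)}] Every progression $\ell n+\beta$ with
$24\beta\not\equiv1\pmod\ell$ carries a rank congruence.
\item[{\rm(3)}] We have $\theta\xi_d\equiv0\pmod\ell$ for some $d$ with
$5\leq d\leq(\ell+3)/4$.
\end{itemize}
Moreover, every rank congruence on $\ell n+\beta$ of degree at most
$(\ell+3)/2$ is a linear combination of the $g_{d,\beta}$ with $d$ as
in {\rm(3)}.
\end{core}

\pf Assume (1). Theorem \ref{main} gives a $d$ with $5\leq d\leq h-3$
and $\theta\xi_d\equiv0$. By \eqref{reflect} we may replace $d$ by
$\min(d,d')$, which proves (3). If (3) holds and $\delta_\beta\neq0$,
then $g_{d,\beta}$ is nonzero, and it is a rank congruence by
\eqref{xi-def}. So (3) implies (2), and (2) clearly implies (1).

Let $g$ be a rank congruence of degree $2d\leq(\ell+3)/2$. Then
$\mu_{d,d}$ is a unit, so $g_{d,\beta}$ also has degree $2d$. By
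Theorem \ref{transfer}, $g_{d,\beta}$ is a rank congruence on the same
progression. Subtract a multiple of it from $g$ and use induction on
the degree. \qed

For example, $227$ is the only prime $\ell\geq17$ with a rank
congruence of degree $10$. There are no rank congruences at all modulo
$17$ or $19$.

\section{Rank moments and $k$-marked Durfee symbols}

In this last section we apply Theorem \ref{main} to particular
polynomials $g$.

\medskip
\noindent{\it Proof of Theorem \ref{moments}.} (1) By Fermat's theorem
we may assume that $2\leq2k\leq\ell-1$. Suppose that $g=m^{2k}$ is a
rank congruence on $\ell n+\beta$. Choose $s\in\mathbb F_{\ell^2}$
with $4s^2=\delta_\beta$. By Theorem \ref{main} we have $2k+1<\ell$,
and $s$ is a multiple root of
\[
(2k+1)g^*(4s^2)=\left(s+\tfrac12\right)^{2k+1}
-\left(s-\tfrac12\right)^{2k+1}.
\]
The vanishing of the derivative shows that $(s+\frac12)^{2k}$ and
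$(s-\frac12)^{2k}$ have a common value. The displayed expression is
equal to this value, which is therefore zero. Then
$s+\frac12=s-\frac12=0$, which is absurd.

(2) Let $0\leq r_1<r_2<r_3\leq h$, and let $a_1,a_2,a_3\in\FF$ be not
all zero. Then $\sum_ia_iN(r_i,\ell;n)=N_g(n)$, where $g$ is the even
part of $\sum_ia_i(1-(m-r_i)^{\ell-1})$. For $j=0,1,2$, the
coefficient of $m^{\ell-1-2j}$ in $g$ is $-\sum_ia_ir_i^{2j}$. The
$r_i^2$ are distinct in $\FF$, so these three coefficients are not all
zero. Thus $\deg g\geq\ell-5$, and $g$ is not a rank congruence by
Theorem \ref{main}(1). \qed

\noindent{\it Proof of Theorem \ref{durfee}.} By Theorem
\ref{andrews} we have $\cD_{k+1}(n)=N_{g_k}(n)$, where
\[
g_k(m)=\frac1{(2k)!}\prod_{i=0}^{k-1}(m^2-i^2)
\]
is the even part of $\binom{m+k-1}{2k}$. Since $\ell>2k$, the
reduction of $g_k$ is a rank congruence of degree $2k$. By Theorem
\ref{main}, $10\leq2k\leq\ell-7$ and $\kappa_k\equiv0\pmod\ell$.

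With $x=2\sinh(u/2)$, we have the classical expansions
\[
\cosh mu=\sum_{k\geq0}g_k(m)x^{2k},\qquad
\sinh su=\sum_{k\geq1}\frac{s\,x^{2k-1}}{(2k-1)!}
\prod_{i=1}^{k-1}\Bigl(s^2-\left(i-\tfrac12\right)^2\Bigr).
\]
Since $\cosh(s+\frac12)u-\cosh(s-\frac12)u=x\sinh su$, they give
\[
8s\,(g_k^*)'(4s^2)=g_k\left(s+\tfrac12\right)-g_k\left(s-\tfrac12\right)
=\frac{s}{(2k-1)!}\prod_{i=1}^{k-1}
\Bigl(s^2-\left(i-\tfrac12\right)^2\Bigr).
\]
By Theorem \ref{main}(2), we get $\delta_\beta\equiv\nu^2$ for an odd
$\nu$ with $1\leq\nu\leq2k-3$. In particular
$\delta_\beta\not\equiv0$.

Write $[x^i]$ for the coefficient of $x^i$ in a Laurent series in $x$.
By \eqref{bern}, $g_k=\sum_jc_j\sB_j$ with $c_j=[x^{2k-1}]u^{2j-1}$.
Theorem \ref{transfer}(1) gives
\begin{equation}\label{last}
\sum_{j=0}^kc_j\nu^{2j}\theta^{k+1-j}b_j=0\quad\text{in }\overline V.
\end{equation}

Suppose that $\nu=1$. Apply $\Omega$ to \eqref{last}. By Lemma
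\ref{projector}, this replaces $b_j$ by $e_j$. The initial coefficient
of \eqref{e-def} is $2u^3/x^3$, so the initial coefficient of the
resulting series is
\[
[x^{2k-1}]\frac{2u^2}{x^3}=2[x^{2k+2}]u^2
=\frac{4(-1)^k(k!)^2}{(2k+2)!}.
\]
Here the last equality comes from the coefficient of $m^2$ in
$\cosh mu$. This number is a unit modulo $\ell$, a contradiction.

Thus $\nu\geq3$. We have
\[
2\sinh\frac{\nu u}2=\nu x\prod_{i=1}^{(\nu-1)/2}
\left(1+\frac{x^2}{4\sin^2(\pi i/\nu)}\right).
\]
So, by \eqref{bern} with $m=0$, the initial coefficient of
\eqref{last} is
\[
\sum_jc_j\nu^{2j}\sB_j(0)=[x^{2k-1}]\frac{\nu}{2\sinh(\nu u/2)}
=(-1)^kv_{k,\nu}.
\]
Hence $v_{k,\nu}\equiv0\pmod\ell$. Since $v_{k,3}=3^{-k}$, we must have
$\nu\geq5$. This proves the first assertion. The finiteness statement
follows because $\kappa_k\neq0$.

If $k\leq5$, then every prime $\ell\geq17$ exceeds $2k$. The only case
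not yet excluded is $k=5$ and $\ell=227$. It is excluded by the values
$v_{5,5}=8/25$ and $v_{5,7}=52/7$.

It remains to consider $\cD_2(n)$ modulo the primes $\ell\leq13$. Its
values for $2\leq n\leq14$ are
\[
1,\ 4,\ 10,\ 21,\ 40,\ 70,\ 119,\ 190,\ 301,\ 455,\ 686,\ 998,\ 1450.
\]
These rule out every pair $(\ell,\beta)$ except $(13,11)$ and the four
pairs in \eqref{D2}. The pair $(13,11)$ is ruled out by
$\cD_2(24)=31255\equiv3\pmod{13}$. \qed

\end{document}
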